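\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\tP}{\widetilde\Pi}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\medskip\noindent}

\begin{document}

\begin{center}
{\bf\large Occupation Time Fluctuations of Arbitrary Random Walks\\[.2cm]
on the Hierarchical Group and the Necessity of Oscillations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

Bojdecki, Gorostiza and Talarczyk obtained oscillatory fractional Brownian motion from the occupation times of $c$-random walks on the hierarchical group. We extend their functional limit theorems, with and without branching, to all random walks on this group. Neither isotropy nor symmetry is assumed, and the initial particle numbers need only have finite variance. This proves their conjecture on hierarchical walks with $r_{j+1}/r_j\to a$, and without branching we also prove a converse. We then show that, without branching, no choice of the walk removes the oscillations: ordinary fractional Brownian motion with $H\neq1/2$ is not a limit point, and the only possible limit as the time scale tends continuously to infinity is Brownian motion. For symmetric walks we determine all countable Abelian groups on which a different limit is possible. They are the direct sums of $\Z$ and a finite group.

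\section{Introduction}

This paper has two aims. The first is to find the occupation time fluctuation limits of systems of arbitrary random walks on the hierarchical group. The second is to decide whether the oscillations in the known limits are due to the walks that were used or to the group itself. We begin with the background.

The {\it hierarchical group} $\Omega_M$, $M\ge2$, is the direct sum of countably many copies of the cyclic group of order $M$, with the ultrametric norm $|x|=\max\{i:x_i\ne0\}$, $|0|=0$. A {\it hierarchical random walk} selects a distance $j\ge1$ with probability $r_j$ and jumps to a uniformly chosen point at that distance; infinitely many $r_j$ are assumed positive. For the {\it $c$-random walk}, $r_j=(1-a)a^{j-1}$ with $a=c/M\in(0,1)$. Its degree is $\gamma=\log_{1/a}M-1$.

For $0<a<1$, $b>0$ and $1/2<H<1$ put
\begin{equation}\label{phi}
\phi(t)=t^{2H}h_t=\sum_{j\in\Z}(ba^j)^{-2H}\bigl(e^{-ba^jt}-1+ba^jt\bigr),
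\end{equation}
so that $h_{at}=h_t$. Let $\zeta^H$ and $\eta^H$ be independent centered Gaussian processes with
\begin{equation}\label{zetaeta}
\begin{split}
E\zeta^H_s\zeta^H_t&=\phi(s)+\phi(t)-\tfrac12\bigl[\phi(s+t)+\phi(|s-t|)\bigr],\\
E\eta^H_s\eta^H_t&=\phi(s+t)-\phi(s)-\phi(t).
\end{split}
\end{equation}
These processes were introduced by Bojdecki, Gorostiza and Talarczyk \cite{BGT}. They call $\zeta^H$ {\it oscillatory sub-fractional Brownian motion} and $\zeta^H+\eta^H/\sqrt2$ {\it oscillatory fractional Brownian motion}. Taking $h\equiv1$ instead gives sub-fractional Brownian motion (sfBm) and fractional Brownian motion (fBm), which arise from particle systems on $\mathbb R^d$ and $\Z^d$ \cite{BGT1,BGT2,BZ}.

Theorem 2.2 of \cite{BGT} concerns independent $c$-random walks with $c<1$, started from i.i.d.\ numbers $\theta_x$ of particles with $E\theta^3<\infty$. It states that along the time scales $T_n=a^{-n}$ the occupation time fluctuations converge to a multiple of
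\[
\sqrt{2E\theta}\,\zeta^H+\sqrt{{\rm Var}\,\theta}\,\eta^H,\qquad H=(1-\gamma)/2 .
\]
Theorems 2.4 and 2.6 there are the counterparts for branching Poisson systems. In \cite[Subsection 4.4]{BGT} it is conjectured that similar results hold whenever $r_{j+1}/r_j\to a\in(0,1)$, and that the limits have independent increments if $a=1$.

We prove a functional limit theorem for every random walk on $\Omega_M$ under $E\theta^2<\infty$, which identifies the limit points along all sequences of time scales (Theorem \ref{t:main}). It yields the conjecture, a converse, and an exact criterion for the Brownian regime (Theorem \ref{t:hier}). Our principal result is Theorem \ref{t:rigid}: without branching, long range dependent limits of the non-oscillatory kind cannot occur on $\Omega_M$, whatever the walk. Theorem \ref{t:groups} says on which Abelian groups symmetric walks can produce them.

Limits at a fixed time for $c$-random walks, and for some other special hierarchical walks, are due to Dawson, Gorostiza and Wakolbinger \cite{DGW1,DGW2}. The condition $r_{j+1}/r_j\to a$ was used for the number variance problem in \cite{BGT3}. Oscillating return probabilities on direct sums of finite groups go back to Cartwright \cite{C}; see also \cite{BiZ}. The closest predecessor of Theorem \ref{t:rigid} is the result of Bendikov, Cygan and Woess \cite{BCW} that the return probability of an {\it isotropic} process on a homogeneous ultrametric space is never regularly varying. Their proof uses the atoms of the spectral measure. A general walk on $\Omega_M$ need not have atoms, and its return probability can vary regularly (Subsection \ref{s:two}), so a different argument is required. Theorem \ref{t:groups} uses, and extends to Abelian groups, a Tauberian theorem of Kesten \cite{K} for walks on the line.

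Section 2 contains the models and the statements, and Section 3 the proofs. Section 4 discusses the sharpness of the hypotheses and what is left open.

\medskip
We use the following notation.

\noindent ${\cal B}_b$: real functions with finite support on the group;

\noindent $\cT_t$, $G=\int_0^\infty\cT_t\,dt$: semigroup and potential operator of the walk;

\noindent $p_t(x)$: probability that the walk started at $0$ is at $x$ at time $t$;

\noindent $\Rightarrow_c$: convergence in law in $C([0,\tau])$ for every $\tau>0$;

\noindent $\beta$: standard Brownian motion.

\noindent The letter $C$ denotes positive constants that do not depend on $T$, and $\asymp$ means that a ratio lies between two such constants.

\section{Results}

\subsection{Description of the problem}

Let $\Gamma$ be an infinite countable Abelian group and $\mu$ a probability measure whose support generates $\Gamma$. The walk jumps at rate $1$ with jump law $\mu$. Throughout,
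\begin{center}
{\it either $\Gamma=\Omega_M$ and $\mu$ is arbitrary, or $\Gamma$ is arbitrary and $\mu$ is symmetric.}
\end{center}
For a character $\chi$ of $\Gamma$ put
\[
\Psi(\chi)=\sum_x\mu(x)(1-\chi(x)),\qquad \psi=\re\Psi .
\]
The {\it spectral measure} $\nu$ is the law of $\Psi$ under the Haar probability $d\chi$ of the dual group. It is invariant under complex conjugation, and $\nu\{0\}=0$ because $\psi$ vanishes only at $\chi=1$. On $\Omega_M$ every $\chi(x)$ is an $M$-th root of unity, hence
\begin{equation}\label{root}
|1-\chi(x)|\le\kappa\,(1-\re\chi(x)),\qquad \kappa=1/\sin(\pi/M).
\end{equation}
Therefore $\nu$ is carried by the sector $S=\{\lambda\in\mathbb C:|\lambda|\le\kappa\re\lambda\}$. For symmetric walks on other groups we take $\kappa=1$, that is, $S=[0,\infty)$. Let $\bar S=S\cup\{\infty\}$ be the one-point compactification, and let
\[
g(z)=\int_0^\infty e^{-zt}p_t(0)\,dt=\int\frac{\nu(d\lambda)}{z+\lambda},\qquad z>0.
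\]

Initially there are $\theta_x$ particles at $x$, where the $\theta_x$ are independent copies of $\theta$. Write
\[
m=E\theta>0,\qquad\sigma^2={\rm Var}\,\theta,\qquad \omega=\sigma^2/m-1\ge-1 .
\]
The particles move independently and undergo critical binary branching at rate $V\ge0$. We study three models, which correspond to Theorems 2.2, 2.4 and 2.6 of \cite{BGT}.
\begin{itemize}
\item[(N)] $V=0$, and $\theta$ has a fixed law with $E\theta^2<\infty$.
\item[(B)] $V>0$, the walk is transient, and $\theta$ is as in (N).
\item[(H)] $V>0$, and $\theta$ is Poisson with mean $m=m_T$, where $m_T/g(1/T)\to\infty$.
\end{itemize}
For $T\ge1$ define
\[
w_T(\lambda)=2\re\frac1{T^{-1}+\lambda}+\frac V{|T^{-1}+\lambda|^2},\qquad
K_T=\int w_T\,d\nu,\qquad F_T^2=mTK_T .
\]
In model (N), $K_T=2g(1/T)$. With $N_t$ the empirical measure of the system at time $t$, set
\[
X_T(t)=\frac1{F_T}\int_0^{Tt}(N_u-EN_u)\,du,\qquad X^0_T=\langle X_T,\one_{\{0\}}\rangle .
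\]
Finally, let $\Pi_T$ be the image of the probability measure $K_T^{-1}w_T\,d\nu$ under $\lambda\mapsto T\lambda$. A {\it limit point} is a weak limit on $\bar S$ of $\Pi_{T_n}$ for some $T_n\to\infty$.

\subsection{Convergence results}

For $\lambda\in S$ and $s,t\ge0$ let
\begin{gather*}
A_\lambda(s,t)=\re\int_0^s\!\!\int_0^te^{-\lambda|u-v|}\,dv\,du,\qquad
B_\lambda(s,t)=\re\int_0^s\!\!\int_0^te^{-\bar\lambda u-\lambda v}\,dv\,du,\\
Q_\lambda(s,t)=\int_0^{s\wedge t}B_\lambda(s-r,t-r)\,dr .
\end{gather*}
Given a probability measure $\Pi$ on $\bar S$, define a measure $\tP$ on $S$ by
\[
\tP(d\lambda)=\frac{\Pi(d\lambda)}{2\re(1+\lambda)^{-1}}\quad\text{if }V=0,\qquad
\tP(d\lambda)=|1+\lambda|^2\,\Pi(d\lambda)\quad\text{if }V>0 .
\]
We denote by $Z^\Pi$ the centered Gaussian process with covariance
\begin{equation}\label{covZ}
\Pi\{\infty\}\,(s\wedge t)+
\begin{cases}
\int_S(A_\lambda+\omega B_\lambda)(s,t)\,\tP(d\lambda)&\text{if }V=0,\\[2pt]
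\int_SQ_\lambda(s,t)\,\tP(d\lambda)&\text{if }V>0 .
\end{cases}
\end{equation}

\begin{theorem}\label{t:main}
In each of the models (N), (B), (H), the limit $K_\infty=\lim_{T\to\infty}K_T\in(0,\infty]$ exists. Let $\varphi\in{\cal B}_b$.

\noindent(a) If $K_\infty=\infty$, $T_n\to\infty$ and $\Pi_{T_n}\to\Pi$, then
\[
\langle X_{T_n},\varphi\rangle\Rightarrow_c Z^\Pi\sum_x\varphi(x).
\]
(b) If $K_\infty<\infty$, then $\Pi_T\to\delta_\infty$ and, as $T\to\infty$,
\[
\langle X_T,\varphi\rangle\Rightarrow_c
K_\infty^{-1/2}\bigl(2\langle\varphi,G\varphi\rangle+V\|G\varphi\|_2^2\bigr)^{1/2}\beta ,
\]
the term with $V$ being absent if $V=0$.
\end{theorem}

\begin{remark}
(a) Since $\bar S$ is compact, every sequence $T_n\to\infty$ has a subsequence along which $\Pi_{T_n}$ converges. So the subsequential limits of $X_T^0$ are exactly the processes $Z^\Pi$ with $\Pi$ a limit point.

\noindent(b) The condition $E\theta^2<\infty$ cannot be weakened; see Subsection \ref{s:moment}.
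\end{remark}

We turn to hierarchical walks. Put
\[
\bar r_j=\sum_{i\ge j}r_i,\qquad\lambda_j=\bar r_j+\frac{r_j}{M-1},\qquad
q=\begin{cases}1&\text{if }V=0,\\2&\text{if }V>0.\end{cases}
\]
For real $\lambda$, direct integration gives $A_\lambda=B_\lambda+2\lambda Q_\lambda$ and, for $1/2<H<1$,
\begin{equation}\label{series}
E\zeta^H_s\zeta^H_t=\sum_{j\in\Z}(ba^j)^{3-2H}Q_{ba^j}(s,t),\quad
E\eta^H_s\eta^H_t=\sum_{j\in\Z}(ba^j)^{2-2H}B_{ba^j}(s,t).
\end{equation}
As in \cite[Remark 2.1]{BGT}, the first formula also defines $\zeta^H$ for $1\le H<3/2$. For $H>1$ it is the oscillatory negative sub-fractional Brownian motion.

\begin{theorem}\label{t:hier}
Consider a hierarchical random walk on $\Omega_M$. In (a) and (b) let $0<a<M^{-1/q}$, $b>0$, $\gamma=\log_{1/a}M-1$ and $H=(q-\gamma)/2$.

\noindent(a) Suppose that $r_{j+1}/r_j\to a$, and let $T_n=b/\lambda_n$. Then $F^2_{T_n}\sim CmT_n^{q+1}M^{-n}$, and there is $K>0$ such that for all $\varphi\in{\cal B}_b$,
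\begin{align}
\langle X_{T_n},\varphi\rangle&\Rightarrow_cK\bigl(\sqrt{2m}\,\zeta^H+\sigma\eta^H\bigr)\sum_x\varphi(x)&&\text{in model (N)},\label{limN}\\
\langle X_{T_n},\varphi\rangle&\Rightarrow_cK\zeta^H\sum_x\varphi(x)&&\text{in models (B) and (H)}.\label{limB}
\end{align}
(b) Conversely, suppose that in model (N) the convergence \eqref{limN} holds for $\varphi=\one_{\{0\}}$, some $K>0$ and some sequence with $T_{n+1}/T_n\to1/a$. Then $r_{j+1}/r_j\to a$.

\noindent(c) Let $u_j=M^{-j}\bar r_j^{\,-q}$. Then $\Pi_T\to\delta_\infty$ if and only if
\begin{equation}\label{crit}
u_j/(u_1+\dots+u_j)\to0 .
\end{equation}
In this case $\langle X_T,\varphi\rangle$ converges to a multiple of $\beta$ as $T\to\infty$. Condition \eqref{crit} holds if $r_{j+1}/r_j\to a\in[M^{-1/q},1]$.
\end{theorem}

\begin{remark}
For the $c$-random walk $\lambda_n=ba^{n-1}$ with $b=(M-a)/(M-1)$, so part (a) contains Theorems 2.2, 2.4 and 2.6 of \cite{BGT}. Parts (a) and (c) prove the conjecture of \cite[Subsection 4.4]{BGT}. They also cover the branching systems with non-Poisson initial conditions and the critical cases, for which the limits were predicted in \cite[Remarks 2.5 and 2.9(a)]{BGT}.
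\end{remark}

\subsection{Properties of the limit processes}

We say that the system has a {\it full limit} if, for some constants $c_T>0$, the finite dimensional distributions of $c_TX^0_T$ converge as $T\to\infty$ to those of a process that is not identically zero. Thus any norming is allowed. A process $Z$ is self-similar with index $H$ if $Z(c\,\cdot)$ has the law of $c^HZ$ for all $c>0$.

\begin{theorem}\label{t:rigid}
Consider an arbitrary random walk on $\Omega_M$.

\noindent(a) In model (N), let $\Pi$ be a limit point. If $Z^\Pi$ is non-zero and self-similar, then its index is $1/2$ or $1$. In particular, $Z^\Pi$ is not a non-zero multiple of fBm or sfBm with $H\in(0,1)\setminus\{1/2\}$.

\noindent(b) Model (N) has a full limit if and only if $g$ is slowly varying at $0$. In this case $X_T^0\Rightarrow_c\beta$. For a hierarchical walk the condition is equivalent to \eqref{crit}.

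\noindent(c) In model (H), let $\Pi$ be a limit point and $1<H<3/2$. Then $Z^\Pi$ is not a non-zero multiple of negative sub-fractional Brownian motion, whose covariance is $\frac12[(s+t)^{2H}+|s-t|^{2H}]-s^{2H}-t^{2H}$.

\noindent(d) Let $0<\rho<1$. There is $\varepsilon>0$, depending only on $M$ and $\rho$, such that if $0<\liminf_{z\downarrow0}z^{1-\rho}g(z)<\infty$, then
\[
\limsup_{z\downarrow0}z^{1-\rho}g(z)\ge(1+\varepsilon)\liminf_{z\downarrow0}z^{1-\rho}g(z).
\]
\end{theorem}

\begin{theorem}\label{t:groups}
Let $\mu$ be symmetric on an infinite countable Abelian group $\Gamma$. Model (N) has a full limit if and only if one of the following conditions holds.

\noindent(i) $g$ is slowly varying at $0$.

\noindent(ii) $\Gamma\cong\Z\oplus\Gamma_0$ with $\Gamma_0$ finite, and the projection of $\mu$ on $\Z$ is in the domain of attraction of a symmetric $\alpha$-stable law with $1<\alpha\le2$.

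\noindent In case (i), $X^0_T\Rightarrow_c\beta$. In case (ii), \eqref{limN} holds as $T\to\infty$, with $H=1-1/(2\alpha)$ and with $\phi(t)=t^{2H}$ in \eqref{zetaeta}.
\end{theorem}

\begin{remark}
(a) If $\sigma^2>0$, then no $Z^\Pi$ vanishes (Lemma \ref{l:ident}). A change of norming then only multiplies the subsequential limits by constants, so Theorem \ref{t:rigid}(a) holds for every norming.

\noindent(b) In model (N), $F_T^2=2mTg(1/T)$. Thus Theorem \ref{t:rigid}(d) bounds from below the amplitude of the oscillations of the norming, uniformly over all walks.
\end{remark}

\section{Proofs}

With $\hat\varphi(\chi)=\sum_x\varphi(x)\overline{\chi(x)}$ we have $\widehat{\cT_t\varphi}=e^{-t\Psi}\hat\varphi$. Hence, for the decreasing function $\bar p(t)=\int e^{-t\psi}d\chi$,
\begin{equation}\label{pbar}
p_t(y)\le\bar p(t),\qquad\sum_xp_s(y-x)p_t(y'-x)\le\bar p(s+t).
\end{equation}
We often use that, uniformly in $z>0$ and $\lambda\in S$,
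\begin{equation}\label{comp}
\re\frac1{z+\lambda}\asymp\frac1{|z+\lambda|}\asymp\frac1{z+|\lambda|}\asymp\frac1{z+\re\lambda}.
\end{equation}
In all three models, for large $T$,
\begin{equation}\label{cond}
\sigma^2\le Cm,\quad E\theta^2\le Cm^2,\quad1+Vg(1/T)\le Cm,\quad K_T=o(mT).
\end{equation}
Only the last assertion needs an argument. We have
\[
\frac{K_T}T=2\int\re\frac1{1+T\lambda}\,\nu(d\lambda)+V\int\frac T{|1+T\lambda|^2}\,\nu(d\lambda).
\]
The first integral tends to $\nu\{0\}=0$. The second is at most $g(1/T)$, which suffices for (H). In model (B) its integrand tends to $0$ and is bounded by $1/|\lambda|$, which is integrable by transience and \eqref{comp}.

Let $N^x$ be the empirical process started from one particle at $x$.

\begin{lemma}\label{l:mom}
Fix $\tau>0$. For an interval $I\subset[0,\tau T]$ put
$\Sigma_n=\sum_xE\bigl(\int_IN^x_u(\{0\})\,du\bigr)^n$. Then, for large $T$,
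\[
\Sigma_2\le C|I|K_T,\qquad\Sigma_3\le C|I|K_T^2,\qquad\Sigma_4\le Cm|I|^2K_T^2 .
\]
\end{lemma}

\begin{proof}
Put $L=\tau T$. We work on $[0,L]\times\Gamma$ with the product of Lebesgue and counting measures. Let $f=\one_{I\times\{0\}}$, and let $U$ be the operator $Uf(s)=\int_s^L\cT_{r-s}f(r)\,dr$. Let $Y$ be the time spent at $0$ during $I\cap[s,L]$ by the family of a particle placed at $x$ at time $s$. Conditioning on the first branching and the Feynman--Kac formula show that, for $y\le0$, the function $v(s,x)=Ee^{yY}$ satisfies
\[
v-1=U\bigl(yfv+\tfrac V2(v-1)^2\bigr).
\]
All moments $v_n(s,x)=EY^n$ are bounded, by comparison with a Yule process. Differentiating at $y=0$ gives $v_n=Uf_n$, where
\[
f_1=f,\qquad f_n=nfv_{n-1}+\frac V2\sum_{j=1}^{n-1}\binom njv_jv_{n-j}\quad(n\ge2).
\]
Counting measure is invariant, so $\Sigma_n=\|f_n\|_1$. For non-negative $f',f''$ set
\[
[f',f'']=\langle f',Uf''\rangle+\langle Uf',f''\rangle+V\langle Uf',Uf''\rangle .
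\]
The recursion yields
\[
\Sigma_2=[f,f],\qquad\Sigma_3\le3[f,f_2],\qquad\Sigma_4\le4[f,f_3]+3[f_2,f_2].
\]
By \eqref{pbar}, the kernel of this form at $((r,x),(r',x'))$ is at most $k(|r-r'|)$, where
\[
k(u)=\bar p(u)+V\int_0^L\bar p(u+u')\,du'
\]
is decreasing. With $J=\int_0^{|I|}k(u)\,du\le|I|k(0)$ we get $[f,f_n]\le2J\Sigma_n$ and $[f_2,f_2]\le k(0)\Sigma_2^2$. Since $\Sigma_1=|I|$,
\[
\Sigma_2\le2|I|J,\qquad\Sigma_3\le12|I|J^2,\qquad\Sigma_4\le108\,k(0)|I|^2J^2 .
\]
Finally, $\int_0^Le^{-u\psi}du\le C/(T^{-1}+\psi)$. By \eqref{comp} and \eqref{cond}, this gives $J\le\int_0^Lk\le CK_T$ and $k(0)\le C(1+Vg(1/T))\le Cm$.
\end{proof}

\head{Proof of Theorem \ref{t:main}}%
As in \cite{BGT,BGT2}, we apply the central limit theorem to the independent families issued from the different sites.

{\it Covariances.} For $u\le v$, the usual second moment formula for $N^x$, summed over $x$, gives
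\begin{multline*}
{\rm Cov}(\langle N_u,\varphi\rangle,\langle N_v,\varphi\rangle)\\
=m\Bigl(\langle\varphi,\cT_{v-u}\varphi\rangle+\omega\langle\cT_u\varphi,\cT_v\varphi\rangle
+V\int_0^u\langle\cT_{u-r}\varphi,\cT_{v-r}\varphi\rangle dr\Bigr).
\end{multline*}
Fix $s,t$ and put
\[
R^0_\lambda=\frac{(A_\lambda+\omega B_\lambda)(s,t)}{2\re(1+\lambda)^{-1}},\qquad R^1_\lambda=|1+\lambda|^2Q_\lambda(s,t).
\]
As $\lambda\to\infty$ in $S$ we have $A_\lambda=2(s\wedge t)\re\lambda^{-1}+O(|\lambda|^{-2})$, $B_\lambda=O(|\lambda|^{-2})$ and $|\lambda|^2Q_\lambda\to s\wedge t$. So $R^0$ and $R^1$ extend continuously to $\bar S$, both with the value $s\wedge t$ at $\infty$. Let $w^0_T,w^1_T$ be the two summands of $w_T$. By Parseval's identity, the covariance of $\langle X_T(s),\varphi\rangle$ and $\langle X_T(t),\varphi\rangle$ is
\[
K_T^{-1}\int\bigl(w^0_T(\Psi)R^0_{T\Psi}+w_T^1(\Psi)R^1_{T\Psi}\bigr)|\hat\varphi|^2d\chi .
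\]
Let $R=R^0$ if $V=0$ and $R=R^1$ if $V>0$. In the latter case $w^0_T(\lambda)/w_T(\lambda)\le1\wedge(2|1+T\lambda|/(VT))$, while $R^0-R^1$ vanishes at $\infty$. In both cases the covariance therefore equals
\begin{equation}\label{covT}
K_T^{-1}\int w_T(\Psi)R_{T\Psi}|\hat\varphi|^2d\chi+o(1).
\end{equation}

For $\lambda\ne0$, $w_T(\lambda)\to w_\infty(\lambda)=2\re\lambda^{-1}+V|\lambda|^{-2}$, and $w_T\le Cw_\infty$ by \eqref{comp}. Hence $K_T\to K_\infty=\int w_\infty d\nu$, by dominated convergence or Fatou's lemma. If $K_\infty<\infty$, dominated convergence shows that $\Pi_T\to\delta_\infty$ and that \eqref{covT} tends to the covariance in (b). If $K_\infty=\infty$, the probability measures $K_T^{-1}w_T(\Psi)d\chi$ concentrate at $\chi=1$, where $\hat\varphi=\sum_x\varphi(x)$. Then \eqref{covT} equals $(\sum_x\varphi(x))^2\int R\,d\Pi_T+o(1)$. Since $\int R\,d\Pi$ is \eqref{covZ}, we obtain the covariance in (a).

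{\it Finite dimensional distributions.} Let $X=\sum_ka_k\langle X_T(t_k),\varphi\rangle$ be a finite linear combination, and let $Y_x=F_T^{-1}\sum_ka_k\int_0^{Tt_k}\langle N^x_u,\varphi\rangle du$. Lemma \ref{l:mom}, translation invariance, Minkowski's inequality and \eqref{cond} give
\begin{equation}\label{lyap}
m\sum_xEY_x^2\le C,\qquad m\sum_xE|Y_x|^3\le C\Bigl(\frac{K_T}{mT}\Bigr)^{1/2}\to0 .
\end{equation}
In model (H) it follows that
\[
Ee^{iX}=\exp\Bigl\{m\sum_xE(e^{iY_x}-1-iY_x)\Bigr\}=\exp\{-\tfrac12{\rm Var}X+o(1)\}.
\]
In models (N) and (B), $X$ is the sum of the independent variables $Z'_x+Z''_x$, where
\[
Z'_x=\sum_{i\le\theta_x}(Y_{x,i}-EY_x),\qquad Z''_x=(\theta_x-m)EY_x,
\]
and the $Y_{x,i}$ are independent copies of $Y_x$. The Marcinkiewicz--Zygmund inequality gives $\sum_xE|Z'_x|^3\le CE\theta^{3/2}\sum_xE|Y_x|^3\to0$. Also, $\sum_x(EY_x)^2\le C$ and $\sup_x|EY_x|\to0$ by \eqref{lyap}, and $E\theta^2<\infty$. Thus both arrays $(Z'_x)$ and $(Z''_x)$ satisfy Lindeberg's condition, and so does their sum. Hence $X$ is asymptotically normal with the variance found above.

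{\it Tightness.} By linearity and translation invariance it suffices to treat $X^0_T$. Write $X^0_T=X'_T+X''_T$, where
\[
X''_T(t)=F_T^{-1}\sum_x(\theta_x-m)\int_0^{Tt}p_u(-x)\,du
\]
is the conditional mean given $(\theta_x)$. Conditionally on $(\theta_x)$, an increment of $X'_T$ is a sum of independent centered variables. Lemma \ref{l:mom} with $I=[Ts,Tt]$ and \eqref{cond} give, for $s<t\le\tau$,
\[
E(X'_T(t)-X'_T(s))^4\le F_T^{-4}\bigl(16m\Sigma_4+3E\theta^2\,\Sigma_2^2\bigr)\le C(t-s)^2 .
\]
So $(X'_T)$ is tight. By \eqref{pbar},
\[
E\int_0^\tau\Bigl(\frac d{dt}X''_T(t)\Bigr)^2dt\le\frac{\sigma^2T}{F_T^2}\int_0^{\tau T}\bar p(2u)\,du\le\frac{C\sigma^2}m\le C .
\]
Since $X''_T(0)=0$, the Schwarz inequality and the Arzel\`a--Ascoli theorem show that $(X''_T)$ is tight. \qed

\bigskip
We next explain how $\Pi$ is read off from $Z^\Pi$ in model (N). For a conjugation invariant probability measure $\Pi$ on $\bar S$ and $z>0$ put
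\[
\Phi_\Pi(z)=\int_{\bar S}\frac{\re(z+\lambda)^{-1}}{\re(1+\lambda)^{-1}}\,\Pi(d\lambda)
=\Pi\{\infty\}+2\int_S\frac{\tP(d\lambda)}{z+\lambda}.
\]
The first integrand is continuous on $\bar S$, so $\Phi_\Pi(z)$ is weakly continuous in $\Pi$. We have $\Phi_\Pi(1)=1$ and
\begin{equation}\label{Phi}
\Phi_{\Pi_T}(z)=\frac{g(z/T)}{g(1/T)},\quad\lim_{z\downarrow0}z\Phi_\Pi(z)=\Pi\{0\},\quad\lim_{z\to\infty}\Phi_\Pi(z)=\Pi\{\infty\},
\end{equation}
where the limits follow from \eqref{comp} and dominated convergence. In particular,
\begin{equation}\label{slow}
\Pi_T\to\delta_\infty\quad\text{if and only if}\quad g\text{ is slowly varying at }0 .
\end{equation}

\begin{lemma}\label{l:ident}
In model (N), the limit $v(t)=\lim_{u\to\infty}E(Z^\Pi_{u+t}-Z^\Pi_u)^2$ exists, and
\begin{equation}\label{lap}
z^2\int_0^\infty e^{-zt}v(t)\,dt=\Phi_\Pi(z)+\omega\Pi\{0\}/z .
\end{equation}
The process $Z^\Pi$ vanishes if and only if $1+\omega\Pi\{0\}=0$, that is, $\sigma^2=0$ and $\Pi=\delta_0$. If $Z^\Pi$ is self-similar with index $H$, then
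\begin{equation}\label{ss}
\Phi_\Pi(z)=(1+\omega\Pi\{0\})\,z^{1-2H}-\omega\Pi\{0\}/z,
\end{equation}
and $1/2\le H\le1$ unless $Z^\Pi$ vanishes.
\end{lemma}

\begin{proof}
The kernels $A_\lambda$ and $B_\lambda$ contribute $A_\lambda(t,t)$ and $e^{-2u\re\lambda}B_\lambda(t,t)$, respectively, to the variance of the increment. Hence
\[
v(t)=\Pi\{\infty\}t+\int_SA_\lambda(t,t)\,\tP(d\lambda)+\tfrac12\omega\Pi\{0\}t^2 .
\]
The Laplace transform of $A_\lambda(t,t)$ is $2z^{-2}\re(z+\lambda)^{-1}$, which proves \eqref{lap}. Taking $z=1$ shows that $Z^\Pi\ne0$ if $1+\omega\Pi\{0\}>0$. In the remaining case \eqref{covZ} is zero. Self-similarity gives $v(t)=v(1)t^{2H}$, hence \eqref{ss}. The range of $H$ follows because the two limits in \eqref{Phi} are finite.
\end{proof}

\head{Proof of Theorem \ref{t:hier}}%
The characters that are trivial on the ball of radius $j-1$ about $0$, but not on the ball of radius $j$, have Haar measure $(M-1)M^{-j}$. The mean of such a character over the sphere of radius $i$ is $1$, $-1/(M-1)$ or $0$, according as $i<j$, $i=j$ or $i>j$. This gives the known formula
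\[
\nu=(M-1)\sum_{j\ge1}M^{-j}\delta_{\lambda_j}.
\]
Note that
\begin{equation}\label{hb}
\bar r_j\le\lambda_j\le2\bar r_j,\qquad\lambda_i\le2\lambda_j\ \text{ for }i\ge j,\qquad w_T(\lambda_j)\asymp(T^{-1}+\lambda_j)^{-q}.
\end{equation}
Both $\bar r_j$ and $\lambda_j$ are combinations of $r_j,r_{j+1},\dots$ with positive coefficients independent of $j$. So $r_{j+1}/r_j\to a$ implies $\bar r_{j+1}/\bar r_j\to a$ and $\lambda_{j+1}/\lambda_j\to a$.

(a) For each $j\in\Z$ we have $T_n\lambda_{n+j}\to ba^j$, and hence
\[
M^{-j}T_n^{-q}w_{T_n}(\lambda_{n+j})\to C_0M^{-j}(1+ba^j)^{-q},
\]
with $C_0=2$ if $V=0$ and $C_0=V$ otherwise. Choose $a_1\in(a,M^{-1/q})$. Then $\lambda_n\le Ca_1^{|j|}\lambda_{n+j}$ for $-n<j<0$. By \eqref{hb}, the left side above is at most $C(Ma_1^q)^{|j|}$ for these $j$, and at most $CM^{-j}$ for $j\ge0$. Dominated convergence gives $K_{T_n}\sim CT_n^qM^{-n}\to\infty$ and $\Pi_{T_n}\to\Pi^*$, where $\Pi^*\{\infty\}=0$ and $\tP^*$ is a positive multiple of
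\[
\nu_*=\sum_{j\in\Z}M^{-j}\delta_{ba^j}.
\]
Since $M^{-j}=a^{j(q+1-2H)}$, Theorem \ref{t:main}(a) and \eqref{series} give \eqref{limN} and \eqref{limB}.

(b) Let $\Pi$ be a limit point of $(\Pi_{T_n})$. The covariance of $Z^\Pi$ is a fixed positive multiple of that of $Z^{\Pi^*}$. By \eqref{lap} and the uniqueness theorem for Stieltjes transforms, the restriction of $\tP$ to $(0,\infty)$ is a fixed positive multiple of $\nu_*$. So there are $c_n>0$ such that
\[
\nu_n:=c_n\sum_{i\ge1}M^{-i}\delta_{T_n\lambda_i}\to\nu_*\quad\text{vaguely on }(0,\infty).
\]
For large $i$ choose $n=n(i)$ with $1\le T_n\lambda_i\le2/a$. Any sequence of indices $i\to\infty$ has a subsequence along which $c_nM^{-i}\to c\in[0,\infty]$ and $T_n\lambda_{i+k}\to l_k\in[0,\infty]$ for all $k\in\Z$. We have $c<\infty$, since $\nu_n[1,2/a]$ is bounded. We have $c>0$, since by \eqref{hb} only indices greater than $i$ contribute to $\nu_n(0,1/2)$, so that $\nu_n(0,1/2)\le c_nM^{-i}$.

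The atoms with index $i+k$ and $k$ large have small total mass. Those with $-k$ large are too heavy to lie in a given compact subset of $(0,\infty)$. Hence $\nu_*=c\sum_kM^{-k}\delta_{l_k}$ on $(0,\infty)$. The sets $I_j=\{k:l_k=ba^j\}$ therefore satisfy
\[
c\sum_{k\in I_j}M^{-k}=M^{-j},\qquad j\in\Z .
\]
Each $I_j$ is thus non-empty and bounded below. It is bounded above, because some $l_k$ is smaller than $ba^j/2$ and $l_{k'}\le2l_k$ for $k'\ge k$. A number has at most one representation as a finite sum of distinct powers of $M$, so $I_j=I_0+j$. These sets are disjoint, so $I_0$ is a single point. Consequently $l_1=al_0$, and we have proved that $\lambda_{i+1}/\lambda_i\to a$.

From $(M-1)\lambda_j=M\bar r_j-\bar r_{j+1}$ we get $\bar r_j=(M-1)\sum_{k\ge0}M^{-k-1}\lambda_{j+k}$. By \eqref{hb} and dominated convergence, $\bar r_j\sim C\lambda_j$. Hence $r_j\sim C(1-a)\lambda_j$, and $r_{j+1}/r_j\to a$.

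(c) Put $U_j=u_1+\dots+u_j$. By \eqref{hb}, the $j$-th atom of $\nu$ contributes to $\Pi_T$ a mass comparable to
\[
M^{-j}(T^{-1}+\bar r_j)^{-q}\Big/\sum_iM^{-i}(T^{-1}+\bar r_i)^{-q}.
\]
For $T=1/\bar r_j$ the denominator is at most $2U_j$, so $\Pi_T[1,2]\ge Cu_j/U_j$. This proves necessity. Conversely, fix $L\ge1$ and let $j=j(T)$ be the first index with $T\bar r_j\le L$. Then $j\to\infty$ as $T\to\infty$, and
\[
\Pi_T[0,L]\le CM^{-j}T^q/U_{j-1}\le CL^qu_j/U_{j-1},
\]
which tends to $0$ under \eqref{crit}. The convergence of $\langle X_T,\varphi\rangle$ follows from Theorem \ref{t:main}. Finally, if $r_{j+1}/r_j\to a\ge M^{-1/q}$, then $u_{j-k}/u_j\to(Ma^q)^k\ge1$ for each $k\ge0$, so $U_j/u_j\to\infty$. \qed

\bigskip
Theorems \ref{t:rigid} and \ref{t:groups} rest on three lemmas. The first uses the fact that on $\Omega_M$ every point of the spectrum carries as much mass nearby as the origin does.

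\begin{lemma}\label{l:gap}
For each $n$ let $\nu_n$ be a positive multiple of the image, under a map $\lambda\mapsto T_n\lambda$, of the spectral measure of some walk on $\Omega_M$. Suppose that $\nu_n\to\nu_\infty$ vaguely on $\mathbb C$ and $\int(1+|\lambda|)^{-2}d\nu_\infty<\infty$. Then the identity
\begin{equation}\label{power}
\int\frac{\nu_\infty(d\lambda)}{(z+\lambda)^2}=c_1z^{\rho-2}+c_2z^{-2},\qquad z>0,
\end{equation}
cannot hold with $0<\rho<1$ and $c_1\ne0$.
\end{lemma}

\begin{proof}
Let $D(\lambda,\varepsilon)$ denote an open disc. By \eqref{root},
\[
|\Psi(\chi\chi')-\Psi(\chi)|\le\sum_x\mu(x)|1-\chi'(x)|\le\kappa|\Psi(\chi')| .
\]
By invariance of Haar measure, $\nu_n(D(\lambda,\kappa\varepsilon))\ge\nu_n(D(0,\varepsilon))$ for all $\varepsilon>0$ and $\lambda\in{\rm supp}\,\nu_n$. Each $\lambda\in{\rm supp}\,\nu_\infty$ is a limit of points of ${\rm supp}\,\nu_n$. The portmanteau theorem gives
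\begin{equation}\label{heavy}
\nu_\infty(D(\lambda,2\kappa\varepsilon))\ge\nu_\infty(D(0,\varepsilon)),\qquad\lambda\in{\rm supp}\,\nu_\infty,\ \varepsilon>0 .
\end{equation}
Assume \eqref{power}, and denote its left side by $\Theta(z)$. There are two cases.

Suppose that every circle $|\lambda|=r$, $1\le r\le2$, meets ${\rm supp}\,\nu_\infty$. For small $\varepsilon$ we can then place in $D(0,3)$ at least $1/(4\kappa\varepsilon)$ disjoint discs of radius $2\kappa\varepsilon$ with centers in the support. By \eqref{heavy}, $\nu_\infty(D(0,\varepsilon))\le C\varepsilon$. Since $\re\lambda\ge0$ on the support,
\[
|\Theta(z)|\le\int\frac{\nu_\infty(d\lambda)}{z^2+|\lambda|^2}=O(1/z),\qquad z\downarrow0 .
\]
This contradicts \eqref{power}.

Otherwise some circle $|\lambda|=r$, $1\le r\le2$, misses the support. Then $\Theta$ is holomorphic on an annulus containing this circle. So $\Theta(e^u)-c_2e^{-2u}$ is holomorphic on a vertical strip and has period $2\pi i$. By \eqref{power} and the identity theorem it equals $c_1e^{(\rho-2)u}$. This is impossible, because $\rho$ is not an integer.
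\end{proof}

Let $\cN(l)$ be the Haar measure of $\{\psi\le l\}$. The idea of the next lemma is the one behind van Hove singularities: a local minimum of $\psi$ makes $\cN$ increase abruptly.

\begin{lemma}\label{l:group}
If $\cN$ is regularly varying at $0$ with index $\rho\in[0,1)$, then $\Gamma\cong\Z\oplus\Gamma_0$ with $\Gamma_0$ finite, and $\rho\ge1/2$.
\end{lemma}

\begin{proof}
Since $2\psi(\chi)=\sum_x\mu(x)|1-\chi(x)|^2$, the function $\sqrt\psi$ is subadditive. As the support of $\mu$ generates $\Gamma$, we also have $|1-\chi(x)|^2\le C_x\psi(\chi)$ for every $x\in\Gamma$. The inequality $(1-\cos u)(1-\cos v)\ge0$ gives
\begin{equation}\label{par}
\psi(\chi'\chi)+\psi(\chi'\chi^{-1})\le2\psi(\chi')+2\psi(\chi).
\end{equation}
If $x_1,\dots,x_d\in\Gamma$ are linearly independent over $\Z$, then $(\chi(x_1),\dots,\chi(x_d))$ is uniform on the torus. Hence $\cN(l)\le Cl^{d/2}$, and $d\le2\rho<2$. So $\Gamma$ has rank $0$ or $1$, and $\rho\ge1/2$ in the second case.

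In rank $1$ choose an element $x_0$ of infinite order and a homomorphism $\ell:\Gamma\to\mathbb R$ with $\ell(x_0)=1$. In rank $0$ put $x_0=0$ and $\ell=0$. The group $\Gamma/\Z x_0$ is a torsion group. It suffices to show that it is finite, for then $\Gamma$ is infinite, finitely generated and of rank at most $1$.

Suppose that $\Gamma/\Z x_0$ is infinite. Its dual $\cH=\{\chi:\chi(x_0)=1\}$ is then compact and not discrete. Since $\Gamma/\Z x_0$ is an increasing union of finite groups, $\cH$ has open subgroups $\cH_n$ decreasing to $\{1\}$. If $\chi(x_0)\ne-1$, define $\chi^\circ\in\cH$ by
\[
\chi^\circ(x)=\chi(x)\exp\{-i\ell(x)\arg\chi(x_0)\},
\]
using the principal argument. This map is continuous and is the identity on $\cH$. Moreover $(\chi'\chi^{\pm1})^\circ=\chi'^\circ(\chi^\circ)^{\pm1}$ for $\chi,\chi'$ in $W=\{\chi:\re\chi(x_0)>0\}$.

Choose $l_0>0$ with $\{\psi\le4l_0\}\subset W$, and consider the compact sets
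\[
W_n=\{\chi:\psi(\chi)\le4l_0,\ \chi^\circ\notin\cH_n\}.
\]
They do not contain $1$. On the other hand, $\cH\setminus\{1\}$ has elements with arbitrarily small $\psi$, and each of those with $\psi\le4l_0$ lies in $W_n$ for large $n$. So for large $n$ the minimum $l_n$ of $\psi$ on $W_n$ is attained at some $\chi_n$, with $0<l_n\le l_0$ and $l_n\to0$.

Let $\psi(\chi)<l_n$. Then $\chi^\circ\in\cH_n$ by minimality, and $\psi(\chi_n\chi^{\pm1})\le4l_0$ by subadditivity. Hence $\chi_n\chi^{\pm1}\in W_n$, and $\psi(\chi_n\chi^{\pm1})\ge l_n$. Now \eqref{par} gives
\[
l_n\le\psi(\chi_n\chi)\le l_n+2\psi(\chi).
\]
By invariance of Haar measure, for $0<\varepsilon<1$,
\[
\cN(\varepsilon l_n)\le\cN((1+2\varepsilon)l_n)-\cN((1-\varepsilon)l_n).
\]
Divide by $\cN(l_n)$ and let $n\to\infty$. We get $\varepsilon^\rho\le(1+2\varepsilon)^\rho-(1-\varepsilon)^\rho$, which is false for small $\varepsilon$ because $\rho<1$.
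\end{proof}

\begin{lemma}\label{l:rv}
If model (N) has a full limit, then $g$ is regularly varying at $0$ with index $\rho-1$ for some $\rho\in(0,1]$.
\end{lemma}

\begin{proof}
We first note that $\Pi_T$ does not converge to $\delta_0$. Otherwise, by \eqref{comp}, for $0<\varepsilon<1$ we would have
\[
\frac{\cN(1/T)-\cN(\varepsilon/T)}{\cN(\varepsilon/T)}\le
C\,\frac{\Pi_T\{\varepsilon<\re\lambda\le1\}}{\Pi_T\{\re\lambda\le\varepsilon\}}\to0 .
\]
Then $\cN$ would be slowly varying, which Lemma \ref{l:group} excludes. So there is a limit point $\Pi'\ne\delta_0$, and $Z^{\Pi'}\ne0$ by Lemma \ref{l:ident}.

Let $Y$ be the full limit. If $\Pi_{T_n}\to\Pi$ and $Z^\Pi\ne0$, then $(c_{T_n})$ is bounded, and $Y$ has the law of a positive multiple of $Z^\Pi$. In particular $Y$ is Gaussian with a continuous covariance. We now use Lamperti's argument \cite{L}. Since $X^0_{cT}$ is a constant multiple of $X^0_T(c\,\cdot)$, the process $Y(c\,\cdot)$ has the law of a positive multiple of $Y$. The factor is continuous and multiplicative in $c$, so $Y$ is self-similar with some index $H$.

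Thus \eqref{ss} holds for every limit point, with $1/2\le H\le1$. The value $H=1$ would give $\Phi_{\Pi'}(z)=1/z$, that is, $\Pi'=\delta_0$. Hence $\rho=2-2H\in(0,1]$. Letting $z\downarrow0$ in \eqref{ss} and using \eqref{Phi}, we find $-\omega\Pi\{0\}=\Pi\{0\}$. So for every limit point
\begin{equation}\label{mix}
\Phi_\Pi(z)=(1-\Pi\{0\})z^{\rho-1}+\Pi\{0\}/z .
\end{equation}
By \eqref{Phi} it remains to prove that $\Pi\{0\}=0$ for every limit point. This is immediate if $\omega\ne-1$. In general, put
\[
y(T)=\frac{\Phi_{\Pi_T}(1/2)-2^{1-\rho}}{2-2^{1-\rho}},\qquad f_c(x)=\frac{c^\rho x}{c^\rho x+1-x}.
\]
By \eqref{mix}, $y(T_n)\to\Pi\{0\}$ whenever $\Pi_{T_n}\to\Pi$. So if $y(T_n)\to x$, then $x\in[0,1]$ and
\[
g(z/T_n)/g(1/T_n)\to(1-x)z^{\rho-1}+x/z,
\]
locally uniformly in $z$ by monotonicity. It follows that $y(cT_n)\to f_c(x)$ uniformly in $c\in[2,4]$.

Fix $\varepsilon\in(0,1)$. For $x\ge\varepsilon$ and $c\ge2$ we have $f_c(x)\ge f_2(\varepsilon)>\varepsilon$. Hence, for large $T$, $y(T)\ge\varepsilon$ implies $y\ge\varepsilon$ on $[2T,4T]$, and by iteration on $[2T,\infty)$. As $\varepsilon$ is arbitrary, $y(T)$ converges. Its limit is a fixed point of $f_2$, so it is $0$ or $1$. The value $1$ would mean that $\Pi_T\to\delta_0$. Therefore the limit is $0$.
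\end{proof}

\head{Proof of Theorem \ref{t:rigid}}%
(a) By Lemma \ref{l:ident}, $1/2\le H\le1$, and \eqref{ss} holds with $1+\omega\Pi\{0\}>0$. Each $\tP_{T_n}$ is a multiple of the image of $\nu$ under $\lambda\mapsto T_n\lambda$, and $\tP_{T_n}\to\tP$ vaguely. If $1/2<H<1$, differentiating \eqref{ss} gives \eqref{power} for $\nu_\infty=\tP$, with $\rho=2-2H$ and $c_1\ne0$. This contradicts Lemma \ref{l:gap}.

(b) If there is a full limit, then by Lemma \ref{l:rv} and \eqref{Phi} every limit point satisfies $\Phi_\Pi(z)=z^{\rho-1}$, with $0<\rho\le1$. As in (a), Lemma \ref{l:gap} excludes $\rho<1$. So $g$ is slowly varying. The other assertions follow from \eqref{slow} and Theorems \ref{t:main} and \ref{t:hier}(c).

(c) We have $T^{-2}w_T(\lambda/T)\to V|1+\lambda|^{-2}$ locally uniformly on $S$. So $\tP$ is again a vague limit of the kind considered in Lemma \ref{l:gap}. At $(s,t)=(u,u+r)$, with $u,r>0$, the mixed derivative of the covariance \eqref{covZ} is
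\[
\int_Se^{-r\lambda}\int_0^ue^{-2v\re\lambda}\,dv\,\tP(d\lambda).
\]
For a non-zero multiple of negative sub-fractional Brownian motion it is $C[(2u+r)^{2H-2}-r^{2H-2}]$. Suppose that the two agree. Dividing by $u$ and letting $u\downarrow0$, we obtain $\int e^{-r\lambda}\tP(d\lambda)=Cr^{2H-3}$. Multiply by $re^{-zr}$ and integrate in $r$. The result is \eqref{power} with $\rho=3-2H\in(0,1)$ and $c_1>0$, a contradiction.

(d) Otherwise there are walks, with resolvents $g_n$, for which the ratio of the upper to the lower limit tends to $1$. We can then choose $T_n$ so large that $g_n(z/T_n)/g_n(1/T_n)\to z^{\rho-1}$ for every $z>0$. Form $\Pi_{T_n}$ for the $n$-th walk with $V=0$, and let $\Pi$ be a subsequential limit. Then $\Phi_\Pi(z)=z^{\rho-1}$. This contradicts Lemma \ref{l:gap}, which allows the walk to depend on $n$. \qed

\head{Proof of Theorem \ref{t:groups}}%
We use three classical facts. First, since $\mu$ is symmetric, $p_t(0)=\int e^{-tl}d\cN(l)$ is decreasing. By Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{RV}, for $0<\rho<1$ the function $\cN$ is regularly varying at $0$ with index $\rho$ if and only if $g$ is regularly varying at $0$ with index $\rho-1$.

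Second, a symmetric law is in the domain of attraction of a symmetric $\alpha$-stable law if and only if one minus its characteristic function is regularly varying at $0$ with index $\alpha$.

The third fact is Kesten's theorem \cite{K}. If $(S_k)$ is a symmetric random walk on $\Z$, $1<\alpha\le2$, and $\sum_{k\le n}P(S_k=0)$ is regularly varying with index $1-1/\alpha$, then $S_1$ is in the domain of attraction of a symmetric $\alpha$-stable law.

When $\Gamma=\Z\oplus\Gamma_0$ with $\Gamma_0$ finite, let $\cN_1$ and $g_1$ refer to the projected walk on $\Z$. Characters with small $\psi$ are trivial on $\Gamma_0$, so
\begin{equation}\label{proj}
\cN_1(l)=|\Gamma_0|\,\cN(l)\qquad\text{for small }l .
\end{equation}

Suppose that there is a full limit, and take $\rho$ from Lemma \ref{l:rv}. If $\rho=1$, then (i) holds. If $\rho<1$, then $\cN$ is regularly varying with index $\rho$. By Lemma \ref{l:group}, $\Gamma\cong\Z\oplus\Gamma_0$ and $\alpha=1/\rho\in(1,2]$. Let $(S_k)$ be the discrete time projected walk. By \eqref{proj}, the function $g_1(z)=\sum_k(1+z)^{-k-1}P(S_k=0)$ is regularly varying with index $\rho-1$. By Karamata's theorem, $\sum_{k\le n}P(S_k=0)$ is regularly varying with index $1-\rho$. Kesten's theorem now gives (ii).

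Conversely, (i) implies $X_T^0\Rightarrow_c\beta$ by \eqref{slow} and Theorem \ref{t:main}. Under (ii), the function $\psi$ of the projected walk is continuous and positive on $(0,\pi]$, and regularly varying at $0$ with index $\alpha$. So $\cN_1$, and hence $\cN$, is regularly varying with index $\rho=1/\alpha$. Then $K_\infty=\infty$, and every limit point satisfies $\Phi_\Pi(z)=z^{\rho-1}$. By uniqueness of Stieltjes transforms, $\Pi\{\infty\}=0$ and $\tP(d\lambda)=C\lambda^{\rho-1}d\lambda$. Thus $\Pi_T$ converges, and the covariance \eqref{covZ} is
\[
C\int_0^s\!\!\int_0^t\bigl(|u-v|^{-\rho}+\omega(u+v)^{-\rho}\bigr)\,dv\,du .
\]
This is the covariance of the process in \eqref{limN} with $\phi(t)=t^{2H}$ and $2H=2-\rho$. \qed

\section{Comments}

\subsection{The second moment condition}\label{s:moment}

Suppose that $V=0$ and $E\theta<\infty=E\theta^2$, so that $F_T$ and $\Pi_T$ are still defined. If $\Pi_{T_n}\to\Pi\ne\delta_\infty$, as in Theorem \ref{t:hier}(a), then $X^0_{T_n}(1)$ is not tight.

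Indeed, use the decomposition $X^0_T=X'_T+X''_T$ from the proof of Theorem \ref{t:main}. The variance of $X'_T(1)$ is at most $m\Sigma_2/F_T^2\le C$. We have $X''_{T_n}(1)=\sum_x(\theta_x-m)b_x$, where $\sup_xb_x\le CK_{T_n}/F_{T_n}\to0$ and
\[
\sum_xb_x^2\to\frac1m\int_SB_\lambda(1,1)\,\tP(d\lambda)>0 .
\]
By Fatou's lemma, $(1-|Ee^{iv\theta}|^2)/v^2\to\infty$ as $v\to0$. Hence the characteristic function of $X''_{T_n}(1)$ tends to $0$ at every non-zero point.

\subsection{Transient branching systems}\label{s:two}

Theorem \ref{t:rigid}(a) does not extend to model (B), and Lemma \ref{l:gap} fails for every $\rho\in[1,2)$ when $M=2$. On $\Omega_2$ let $\mu_0$ give mass $2^{-j}$ to the $j$-th unit vector $e_j$; walks of this kind go back to Darling and Erd\H os \cite{DE}. Then $\Psi_0(\chi)=2\sum_j2^{-j}\one\{\chi(e_j)=-1\}$ is uniform on $[0,2]$. For $1\le\rho<2$ take the subordinated law
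\[
\mu=\sum_{k\ge1}\Bigl|\binom{1/\rho}k\Bigr|\mu_0^{*k}.
\]
It has $\Psi=\Psi_0^{1/\rho}$, so $\nu[0,l]=l^\rho/2$ for $0\le l\le2^{1/\rho}$. If $\rho>1$ the walk is transient. In model (B), dominated convergence then gives $\Pi_T\to\Pi$ with $\Pi\{\infty\}=0$ and $\tP(d\lambda)=C\lambda^{\rho-1}d\lambda$. The limit covariance is
\[
C\int_0^s\!\!\int_0^t\bigl(|u-v|^{1-\rho}-(u+v)^{1-\rho}\bigr)\,dv\,du ,
\]
which is that of a multiple of sfBm with $H=(3-\rho)/2$. So every sfBm with $1/2<H<1$ is the full limit of a branching system on $\Omega_2$. The oscillations in Theorems 2.2 and 2.6 of \cite{BGT} are thus imposed by the group, while those in Theorem 2.4 there can be removed, at least for $M=2$, by giving up isotropy.

\subsection{Questions left open}

We do not know for which $H$ the sfBm arises in model (B) when $M>2$. Theorem \ref{t:groups} does not cover non-Abelian groups, nor non-symmetric walks on general Abelian groups. Branching with infinite variance is not treated here.

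\end{document}
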